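\documentclass[aps,prd,notitlepage,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Steering and Bell nonlocality of phonon states in atomic Bose gases\\ from density noise below the vacuum level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the commuting density measurements which reveal the nonseparability of phonon pairs also certify steerability and Bell nonlocality, at asymptotically the same threshold. If the density noise averaged over $M$ pairs of modes is a fraction $s$ of its vacuum value, both properties hold once $1-s$ exceeds a quantity of order $\sqrt{\ln M/M}$. The known sufficient condition for steerability alone is $s<1/2$. The state need not be Gaussian, the pairs may be arbitrarily correlated, and one {\it in situ} image can suffice. We also determine how much nonlocality is certified. The guaranteed ratio of quantum to classical winning probabilities in a Bell game is $e^{M(s-1-\ln s)}$ up to polynomial factors, and the guaranteed difference tends to exactly $1-s$. We then apply the criterion to analogue Hawking radiation.
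\end{abstract}

\maketitle

\section{Introduction}

A condensate whose parameters vary in time, or which flows through a sonic horizon, emits phonons in correlated pairs. Since the resulting states are mixed, their quantum character comes in degrees. In order of increasing strength, a state can be nonseparable~\cite{Werner}, steerable~\cite{Reid,WJD} or Bell nonlocal. These notions are recalled in Appendix~\ref{app:criteria}.

Robertson, Michel and Parentani~\cite{RMP} showed that the first two can be assessed with commuting observables. Let $s_k=G^{(2)}(k)/G^{(2)}_{\rm vac}(k)$ be the equal-time density noise at wave number $k$, in units of its value in the phonon vacuum. For the pair of modes $(k,-k)$ they obtained
\begin{equation}
s_k<1\ \Rightarrow\ \text{nonseparable},\qquad s_k<\tfrac12\ \Rightarrow\ \text{steerable}.
\label{old}
\end{equation}
The first condition is a form of the Duan--Simon criterion~\cite{Duan,Simon}. It was later met by Chen, Khlebnikov and Hung~\cite{Chen}, who found values near $0.8$, far from the second threshold. Entanglement has also been inferred from counting statistics, assuming a Gaussian state~\cite{Gondret}.

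There are two known ways of going further, and both need more information than the noise level. First, for particular Gaussian states, non-Gaussian measurements reveal steering that quadrature measurements miss~\cite{Wollmann,Ji}, and Bell violations have been computed for the Gaussian state of an analogue black hole~\cite{Ciliberto}. Second, independent copies of a weakly entangled state can become nonlocal or steerable when measured jointly~\cite{Palazuelos,Cavalcanti,Quintino,Hsieh}. Very recently this was proved for all distillable states~\cite{Barizien,Distill}. These theorems concern tensor powers, and the number of copies depends on the state. A condensate provides instead a single state of many modes, with unknown correlations between the pairs, of which one has measured only the noise.

In this paper we show that the noise is enough. For an arbitrary state of $M$ pairs, the factor $1/2$ in~(\ref{old}) can be replaced by $1-O(\sqrt{\ln M/M})$, and steerability by Bell nonlocality. The limiting threshold is optimal, since the vacuum has $s_k=1$. We also find the optimal asymptotic size of the certified violation, both as a ratio and as a difference.

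Several of our tools are borrowed. Gaussian functions of the noise were used as separability witnesses for one pair by Nha {\it et al.}~\cite{Nha}, and single-run detection of entanglement was developed for qubits in~\cite{Dimic}. We use the modular qudits of Refs.~\cite{GKP,Pantaleoni}, and we pass from fidelity to nonlocality through the Khot--Vishnoi game~\cite{KV,BRSW}, as in Refs.~\cite{Palazuelos,Cavalcanti}. The new step is a local protocol, without postselection, which converts any state into two qudits whose fidelity is controlled by the density image alone. It loses nothing in the exponent.

The paper is organized as follows. Section~\ref{sec:hom} states the results for homogeneous gases, Section~\ref{sec:bh} treats transonic flows, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:criteria} gives the definitions and two known tests for qudits. The main inequalities are proved in Appendix~\ref{app:proof}, and the optimal bounds in Appendix~\ref{app:opt}.

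\section{Density fluctuations of many phonon pairs}
\label{sec:hom}

\subsection{Generalities}

As in Ref.~\cite{RMP}, we use the Bogoliubov approximation and set $\hbar=1$. In a homogeneous condensate of $N$ atoms, the Fourier components of the density are
\begin{equation}
\hat\rho_k(t)=\sqrt{G^{(2)}_{\rm vac}(k)}\,\Big(\hat b_k e^{-i\omega_kt}+\hat b^\dagger_{-k}e^{i\omega_{-k}t}\Big),
\qquad G^{(2)}_{\rm vac}(k)=N(u_k+v_k)^2 ,
\end{equation}
where $\hat b_k$ destroys a phonon and $u_k,v_k$ are the Bogoliubov coefficients. We select $M$ positive wave numbers. The modes $k$ form one party, Alice, and the modes $-k$ form the other, Bob. (In higher dimensions, one takes the wave vectors in a half-space.)

Define $\hat A_k=\hat b_ke^{-i\omega_kt}$ and $\hat B_k=-\hat b_{-k}e^{-i\omega_{-k}t}$. Writing each of these as $(\hat q+i\hat p)/\sqrt2$, we have
\begin{equation}
\hat\beta_k\equiv\frac{\hat\rho_k}{\sqrt{G^{(2)}_{\rm vac}(k)}}=\hat A_k-\hat B_k^\dagger=\frac{\hat Q_k+i\hat P_k}{\sqrt2},
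\qquad \hat Q_k=\hat q_{A,k}-\hat q_{B,k},\quad \hat P_k=\hat p_{A,k}+\hat p_{B,k}.
\end{equation}
All the $\hat Q_k$ and $\hat P_k$ commute, and one image gives a value to each of them. In the vacuum they are independent standard normal variables. Subtracting a fixed offset from $\hat\beta_k$ is a local displacement, which does not affect any degree of entanglement. With the mean subtracted, we write
\begin{equation}
s_k=\av{|\hat\beta_k|^2},\qquad \hat R=\sum_k|\hat\beta_k|^2,\qquad \bar s=\frac{\langle\hat R\rangle}{M}.
\end{equation}

We measure the nonlocality of a state $\hat\sigma$ by Bell games. Let $w_\sigma$ be the best probability of winning a given game by local measurements on $\hat\sigma$, and $w_{\rm cl}$ the best probability with local hidden variables. We set
\begin{equation}
V(\hat\sigma)=\sup_{\rm games}\frac{w_\sigma}{w_{\rm cl}},\qquad g(\hat\sigma)=\sup_{\rm games}\,(w_\sigma-w_{\rm cl}).
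\end{equation}
A Bell-local state has $V=1$ and $g=0$.

\subsection{Homogeneous systems}

Choose any numbers $\lambda_k\ge0$, and consider the following function of the image, together with a constant $\Lambda$:
\begin{equation}
\hat W=\prod_k(1+\lambda_k)\,e^{-\lambda_k|\hat\beta_k|^2},\qquad
\Lambda=\sum_k\ln\big[16M(1+\lambda_k)\big].
\label{W}
\end{equation}
In the vacuum $\langle\hat W\rangle=1$. Our key result, proved in Appendix~\ref{app:proof}, is that {\it every} state $\hat\sigma$ of the $2M$ modes obeys
\begin{align}
\langle\hat W\rangle&\le\tfrac87\,\Lambda\qquad\text{unless $\hat\sigma$ is steerable in both directions},\label{mainS}\\
\langle\hat W\rangle&\le 9\Lambda^2\,V(\hat\sigma).\label{mainB}
\end{align}
For bounded $\lambda_k$, the constant $\Lambda$ grows only as $M\ln M$, whereas $\langle\hat W\rangle$ can grow exponentially.

To express this in terms of $G^{(2)}$, we keep only pairs with $s_k<1$ and take $1+\lambda_k=1/s_k$. Jensen's inequality gives $\langle\hat W\rangle\ge e^{\mathcal I}$, where
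\begin{equation}
\mathcal I=\sum_kI(s_k),\qquad I(s)=s-1-\ln s\ \ge\ \tfrac12(1-s)^2\quad(0<s\le1).
\label{I}
\end{equation}
With $\Lambda=\sum_k\ln(16M/s_k)$, we obtain the criteria
\begin{equation}
\mathcal I>\ln\frac{8\Lambda}{7}\ \Rightarrow\ \text{two-way steerable},\qquad
\mathcal I>\ln(9\Lambda^2)\ \Rightarrow\ \text{Bell nonlocal},\qquad
V\ge\frac{e^{\mathcal I}}{9\Lambda^2}.
\label{crit}
\end{equation}
The same argument works if each $s_k$ is replaced by an upper bound smaller than $1$. If one knows only that $\bar s\le s<1$, taking all $1+\lambda_k=1/s$ gives~(\ref{crit}) with
\begin{equation}
\mathcal I=MI(s),\qquad \Lambda=M\ln(16M/s).
\label{unif}
\end{equation}
Free evolution acts on each mode as a local phase rotation. Each $s_k$ in~(\ref{crit}) may therefore be read at its own best time, that is, on the lower envelope of the oscillating $G^{(2)}(k,t)$.

\subsection{Assessing steerability and nonlocality}

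For large $M$, Eqs.~(\ref{I})--(\ref{unif}) show that it is sufficient to have
\begin{equation}
1-\bar s\ge(1+o(1))\sqrt{\frac{2\ln M}{M}}\quad\text{(steerability)},\qquad
1-\bar s\ge(2+o(1))\sqrt{\frac{\ln M}{M}}\quad\text{(nonlocality)}.
\label{window}
\end{equation}
Direct substitution in~(\ref{crit}) gives the following sufficient values of $\bar s$:
\begin{center}
\begin{tabular}{l|cccc}
$M$ & $30$ & $100$ & $10^3$ & $10^4$\\ \hline
two-way steerable if $\bar s\le$ & $0.51$ & $0.67$ & $0.86$ & $0.95$\\
Bell nonlocal if $\bar s\le$ & $0.33$ & $0.54$ & $0.81$ & $0.93$
\end{tabular}
\end{center}
Thus~(\ref{old}) is already improved with thirty pairs. With a hundred pairs, its steering threshold implies Bell nonlocality.

This gain is out of reach if the steering is done with Gaussian measurements. Consider the Gaussian states with $n$ phonons per mode and $|\langle\hat b_k\hat b_{-k}\rangle|^2=n(n+1/2)$. Neither they nor their tensor products are steerable by such measurements~\cite{WJD}, yet their noise tends to $1/2$ as $n\to\infty$.

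In a one-dimensional gas of length $L$, suppose that the lower envelope $s(k)$ is continuous, positive and below $1$ on a finite band. Then
\begin{equation}
\liminf_{L\to\infty}\frac{\ln V}{L}\ \ge\ \int_{\rm band}\frac{\dd k}{2\pi}\,I\big(s(k)\big)>0 .
\label{rate}
\end{equation}
Any dip below the vacuum curve therefore certifies nonlocality in a long enough gas. This includes the two quenches of Ref.~\cite{RMP} in which $c^2$ doubles, neither of which reaches $1/2$.

At $\bar s=0.8$, steerability is certified with $360$ pairs and nonlocality with $900$. For comparison, the band $1.5<|k|<2.4\ \mu{\rm m}^{-1}$ in the $48\ \mu$m square box of Ref.~\cite{Chen} contains about $320$ pairs. We do not claim that those data satisfy~(\ref{crit}), only that the required sizes are realistic.

Inequalities~(\ref{mainS}) and~(\ref{mainB}) also constrain individual images. Fix in advance the wave numbers, the offsets and $s<1$, and take $1+\lambda_k=1/s$. On the event $R\le Ms$ one has $W\ge e^{MI(s)}$. Markov's inequality then gives, with $\Lambda$ as in~(\ref{unif}),
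\begin{equation}
\Pr(R\le Ms)\le e^{-MI(s)}\times
\begin{cases}
8\Lambda/7 & \text{if $\hat\sigma$ is not two-way steerable},\\
9\Lambda^2 & \text{if $\hat\sigma$ is Bell local}.
\end{cases}
\label{single}
\end{equation}
For example, a local state of $10^3$ pairs produces an image with $R/M\le0.75$ with probability below $10^{-7}$. No assumption about repeated runs is involved. Additive imaging noise that is independent of the state cannot invalidate the test, since it is equivalent to a random displacement of Alice's modes.

\subsection{Optimal size of the certified violation}

Let $V_M(s)$ and $g_M(s)$ be the infima of $V$ and $g$ over all states of $M$ pairs with $\bar s\le s$. These are the largest violations that the noise level alone can guarantee. In Appendix~\ref{app:opt} we prove that, for all $M\ge1$ and $0<s<1$,
\begin{equation}
\frac{e^{MI(s)}}{9M^2\ln^2(16M/s)}\ \le\ V_M(s)\ \le\ e\sqrt M\,e^{MI(s)} .
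\label{ratio}
\end{equation}
The exponent is therefore exact, and so is the rate in~(\ref{rate}). We also prove
\begin{equation}
V_M\Big(1-\frac{1}{3\sqrt M}\Big)\le2 .
\label{two}
\end{equation}
The nonlocality condition in~(\ref{window}), with a suitable $o(1)$, guarantees $V>2$. For violations by a factor larger than two, the width of that window is thus optimal up to a factor of order $\sqrt{\ln M}$.

The game behind~(\ref{mainB}) is won very rarely, even by the quantum players. The nonlocality is nevertheless not confined to rare events. Using a different game, we show in Appendix~\ref{app:opt} that
\begin{equation}
\lim_{M\to\infty}g_M(s)=1-s .
\label{gap}
\end{equation}
The classical winning probability of this game tends to zero. The measured ratio $G^{(2)}/G^{(2)}_{\rm vac}$ thus has a simple meaning. Asymptotically, it is the best possible upper bound on the fraction of runs that a local model can account for, in the sense of Ref.~\cite{EPR2}.

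\section{Stationary transonic flows}
\label{sec:bh}

We now consider the Hawking phonons and their partners, which propagate on opposite sides of a sonic horizon. Here the two parties are separated in space, and an image no longer measures $\hat\beta$. Equation~(\ref{single}) then has no counterpart. The criteria~(\ref{crit}) survive, because they involve only second moments.

We adopt the assumptions of Refs.~\cite{Steinhauer,RMP}: the state is stationary, and other modes do not contribute to the cross-correlation. For each frequency, the density correlations then give
\begin{equation}
\nu_1=\frac{G^{(2){\rm sub}}}{G^{(2){\rm sub}}_{\rm vac}}-1\ge n_1,\qquad
\nu_2=\frac{G^{(2){\rm sup}}}{G^{(2){\rm sup}}_{\rm vac}}-1\ge n_2,\qquad
|c|=\frac{|G^{(2){\rm sub/sup}}|}{\sqrt{G^{(2){\rm sub}}_{\rm vac}G^{(2){\rm sup}}_{\rm vac}}} .
\end{equation}
Here $n_1,n_2$ are the occupation numbers of the two phonon modes, and $c=\langle\hat b_1\hat b_2\rangle$. The nonseparability condition $\Delta^{(2)}<0$ of Ref.~\cite{RMP} reads $|c|^2>\nu_1\nu_2$.

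Suppose that it holds, and relabel the modes if necessary so that $\nu_1\ge\nu_2$. Attenuate the amplitude of mode $1$ by the factor $a=\min(1,|c|/\nu_1)$, and rotate its phase to make $c$ positive. After these local operations,
\begin{equation}
\av{|\hat\beta|^2}=1+a^2n_1+n_2-2a|c|\ \le\ s_\omega\equiv
\begin{cases}
1-(|c|^2-\nu_1\nu_2)/\nu_1, & |c|\le\nu_1,\\
1+\nu_1+\nu_2-2|c|, & |c|>\nu_1 .
\end{cases}
\end{equation}
In both cases $s_\omega<1$. Local operations cannot create steerability or increase $V$. Hence~(\ref{crit}) holds for the original state, with $\mathcal I=\sum_\omega I(s_\omega)$ summed over $M$ distinct pairs of modes.

The number of pairs in a frequency band grows in proportion to the size of the homogeneous regions. Consequently, if $s_\omega$ stays below a constant smaller than $1$ on a band, the Hawking radiation and its partner radiation are two-way steerable and Bell nonlocal once these regions are long enough.

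\section{Conclusion}
\label{sec:concl}

We have shown that, in a large condensate, density noise below the vacuum level certifies all three degrees of entanglement. The measurement is the same as in Ref.~\cite{RMP}, and nothing is assumed about the phonon state of the homogeneous gas. The certified violation is asymptotically optimal, with exponent $M(s-1-\ln s)$ for the ratio and limit $1-s$ for the difference.

As with~(\ref{old}), these are statements about the state, inferred from a calibrated measurement within the Bogoliubov approximation. The density image is not itself a Bell test. The measurements that would display the violation act jointly on many modes and are far beyond present experiments, and our bound on the convergence in~(\ref{gap}) is very slow. For fewer than about thirty pairs, our steering criterion does not improve on~(\ref{old}). Finally, Eq.~(\ref{two}) limits only the size of the violation. We do not know whether a weak violation is already forced when $1-\bar s\ll M^{-1/2}$.

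\appendix

\section{Three degrees of entanglement}
\label{app:criteria}

\subsection{The criteria}

A state is {\it separable} if it is a mixture of product states. It is {\it unsteerable} from Alice to Bob if there is a fixed ensemble of states $\hat\sigma_\mu$ of Bob with the following property. For every measurement of Alice, Bob's unnormalized conditional states can be written as $\int\dd\mu\,p(a|\mu)\,\hat\sigma_\mu$, for some response probabilities $p(a|\mu)$~\cite{WJD}. It is {\it Bell local} if the statistics of all local measurements admit a local hidden-variable model. All generalized measurements are allowed.

In a {\it game}, a referee sends random questions to the two parties, who answer without communicating. The referee accepts or rejects, possibly using private randomness. Questions and answers range over finite sets.

Local operations and shared randomness can be absorbed into the measurements and the hidden variables. They cannot create steerability or increase $V$ or $g$.

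\subsection{Sufficient inequalities for qudits}

Let $D\ge8$ be a power of two, let $\hat\Phi_D$ project on $D^{-1/2}\sum_j|jj\rangle$, and let $F=\langle\hat\Phi_D\rangle$ in a state of two qudits. The two tests below are known. We include the short derivations to fix the constants, and because we need the second for several rounds at once.

\subsubsection{Steerability}

Bob measures in a Haar-random basis and asks Alice to measure in the conjugate basis. Their outcomes agree with probability $(FD+1)/(D+1)$. For an unsteerable state, this probability is at most the mean of the largest squared component of a random unit vector. That mean is $H_D/D$, with $H_D=\sum_{j\le D}1/j$~\cite{WJD}. The roles of the parties can be exchanged, so a state that is unsteerable in either direction obeys
\begin{equation}
FD\le(1+1/D)H_D-1\le\ln D .
\label{qS}
\end{equation}
The last step uses $H_D\le\ln D+\gamma+1/(2D)$, with $\gamma$ Euler's constant, and $(H_D+1/2)/D<1-\gamma$ for $D\ge8$.

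\subsubsection{Nonlocality}

The Khot--Vishnoi game~\cite{KV,BRSW} is defined as follows. Let $\mathcal K\subset\{0,1\}^D$ be the group of the $D$ Hadamard codewords, and set $r=1/\ln D$. The referee draws a uniform string $x$, and a string $z$ whose bits independently equal $1$ with probability $(1-r)/2$. Alice receives the coset $x+\mathcal K$ and Bob the coset $x+z+\mathcal K$. Each returns an element of the coset received, and they win if the two answers differ by $z$.

{\it Classical players.} Suppose that several independent rounds are played in parallel. We claim that any given $j$ rounds are all won with probability at most $p^j$, where
\begin{equation}
p=e^2/D .
\label{p}
\end{equation}
Fix the hidden variable and the questions of the other rounds. Each party then selects one element in each coset of $\mathcal K^j$. The indicators $f_A,f_B$ of the selected strings have mean $D^{-j}$, and the probability in question is $D^j\,\E[f_A(x)f_B(x+z)]$.

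Let $T_rf(x)=\E_zf(x+z)$. The Bonami--Beckner inequality states that $\|T_{\sqrt r}f\|_2\le\|f\|_{1+r}$ (see~\cite{BRSW}). Therefore
\begin{equation}
D^j\,\E\big[(T_{\sqrt r}f_A)(T_{\sqrt r}f_B)\big]\le D^jD^{-2j/(1+r)}=D^{-j(1-r)/(1+r)}\le D^{-j(1-2r)}=p^j .
\end{equation}

{\it Quantum players.} To a string $a$, associate the unit vector with components $(-1)^{a_i}/\sqrt D$. Each coset then defines a real orthonormal basis, in which the party measures. On $\hat\Phi_D$, this wins with probability $\E(1-2|z|/D)^2\ge r^2$, where $|z|$ is the Hamming weight.

Let the parties first apply a shared random unitary $U\otimes U^*$~\cite{Horodecki}. The positive operator describing a win then takes the form
\begin{equation}
w_1\hat\Phi_D+w_0(1-\hat\Phi_D),\qquad \frac1{\ln^2D}\le w_1\le1,\quad 0\le w_0\le1 .
\label{effect}
\end{equation}
Comparing with~(\ref{p}) for a single round gives
\begin{equation}
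V\ge\frac{FD}{e^2\ln^2D}.
\label{qB}
\end{equation}

\section{From phonon pairs to qudits}
\label{app:proof}

We construct a local operation with shared randomness that maps the $M$ pairs to two qudits of dimension $D$. Here $D\ge8$ is a power of two with $\ln D\le\Lambda$. In the Heisenberg picture, the operation sends $\hat\Phi_D$ to a {\it function of the commuting variables} $\hat\beta_k$, which satisfies
\begin{equation}
\frac{7}{8D}\,W(\beta)\le\mathcal F(\beta)\le1 .
\label{lemma}
\end{equation}
Every input state therefore gives $FD\ge\frac78\langle\hat W\rangle$. Inserting this in~(\ref{qS}) proves~(\ref{mainS}). Inserting it in~(\ref{qB}), and using $8e^2/7<9$, proves~(\ref{mainB}).

The operation acts on each pair separately, so we drop the index $k$ until the last step.

\subsection{Modular qudits}

Fix an integer $d\ge2$, and set $\ell=\sqrt{2\pi/d}$ and $\zeta=e^{2\pi i/d}$. Define the unitaries
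\begin{equation}
\hat Z_A=\zeta^{\lfloor\hat q_A/\ell\rfloor},\quad \hat X_A=\zeta^{-\lfloor\hat p_A/\ell\rfloor},\qquad
\hat Z_B=\zeta^{\lfloor\hat q_B/\ell\rfloor},\quad \hat X_B=\zeta^{\lfloor-\hat p_B/\ell\rfloor}.
\end{equation}
On each side, $\hat Z$ is $e^{i\ell\hat q}$ times an $\ell$-periodic function of $\hat q$. Likewise, $\hat X$ is $e^{-i\ell\hat p}$ times an $\ell$-periodic function of $\hat p$. These periodic factors are functions of $e^{id\ell\hat q}$ and $e^{id\ell\hat p}$. Since $d\ell^2=2\pi$, they commute with each other and with $e^{i\ell\hat q}$ and $e^{-i\ell\hat p}$. It follows that
\begin{equation}
\hat Z\hat X=\zeta\hat X\hat Z,\qquad \hat Z^d=\hat X^d=1 .
\end{equation}
The Hilbert space of the mode thus factorizes as $\mathbb C^d\otimes\mathcal H'$, with $\hat Z$ and $\hat X$ acting as the clock and shift operators of $\mathbb C^d$. Each party keeps this qudit and discards $\mathcal H'$.

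The operator $\hat\Phi_d$ projects on the joint eigenspace $\hat Z_A\hat Z_B^\dagger=\hat X_A\hat X_B=1$. It is therefore the product of the two projectors defined by
\begin{equation}
\lfloor q_A/\ell\rfloor\equiv\lfloor q_B/\ell\rfloor,\qquad \lfloor p_A/\ell\rfloor\equiv\lfloor-p_B/\ell\rfloor\pmod d .
\end{equation}

Before extracting the qudits, the parties draw shared independent numbers $x,y$, uniform in $[0,\ell)$. They shift $q_A,q_B,p_A,p_B$ by $x,x,y,-y$ respectively. The first projector then depends only on $x$ and the second only on $y$, so the average of their product is the product of their averages.

For real $q,q'$ and integer $j$, one has
\begin{equation}
\Pr_x\Big(\Big\lfloor\frac{q+x}{\ell}\Big\rfloor-\Big\lfloor\frac{q'+x}{\ell}\Big\rfloor=j\Big)=h\Big(\frac{q-q'}{\ell}-j\Big),\qquad h(u)=\max(1-|u|,0).
\end{equation}
Hence $\hat\Phi_d$ is mapped to
\begin{equation}
h_d(\hat Q/\ell)\,h_d(\hat P/\ell),\qquad h_d(u)=\sum_{j\in\mathbb Z}h(u-jd),\qquad h\le h_d\le1 .
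\label{tent}
\end{equation}
This is exact, and requires no bound on the energy of the state.

\subsection{Attenuation}

Before the above steps, both parties mix their mode with the vacuum on a beam splitter of transmissivity $\eta=\lambda/(1+\lambda)$. Put $v=1-\eta=1/(1+\lambda)$. The beam splitters replace $\hat Q$ and $\hat P$ by $\sqrt\eta\,\hat Q+\sqrt v\,\hat Q_0$ and $\sqrt\eta\,\hat P+\sqrt v\,\hat P_0$. The ancillary operators $\hat Q_0,\hat P_0$ commute, and in the vacuum they are independent standard normal variables. Averaging~(\ref{tent}) over them again gives a function of $\hat Q$ and $\hat P$, with values in $[0,1]$.

To bound it from below, note that $h(z/\ell)/\ell$ is a probability density with mean zero and variance $\ell^2/6$. For a standard normal $\xi$ and any real $u$, Jensen's inequality gives
\begin{equation}
\E\,h\Big(\frac{u+\sqrt v\,\xi}{\ell}\Big)
=\frac{\ell}{\sqrt{2\pi v}}\int\frac{\dd z}{\ell}\,h(z/\ell)\,e^{-(z-u)^2/2v}
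\ \ge\ \frac{\ell}{\sqrt{2\pi v}}\,e^{-(u^2+\ell^2/6)/2v}.
\end{equation}
We multiply the two bounds with $u=\sqrt\eta\,Q$ and $u=\sqrt\eta\,P$. Since $\eta/v=\lambda$ and $\ell^2=2\pi/d$, the image of $\hat\Phi_d$ is at least
\begin{equation}
\frac{1+\lambda}{d}\,e^{-\lambda|\beta|^2}\,e^{-\pi(1+\lambda)/3d}.
\label{onepair}
\end{equation}

Finally, for each $k$, let $d_k$ be the power of two with
\begin{equation}
8M(1+\lambda_k)\le d_k<16M(1+\lambda_k).
\end{equation}
We apply the operation to every pair, with independent randomness. Then $D=\prod_kd_k$ satisfies $D\ge8$ and $\ln D\le\Lambda$, and $\hat\Phi_D=\bigotimes_k\hat\Phi_{d_k}$. The last factors of~(\ref{onepair}) multiply to at least $e^{-\pi/24}>7/8$. This proves~(\ref{lemma}).

\section{Optimal bounds on the violation}
\label{app:opt}

\subsection{The ratio}

The lower bound in~(\ref{ratio}) follows from~(\ref{crit}) and~(\ref{unif}). For the upper bound, let $\hat\Psi_\delta$ be a product of $M$ two-mode squeezed vacua, each with $\langle|\hat\beta_k|^2\rangle=\delta$. Let $\hat\Psi_\delta(z)$ be this state with Alice's modes displaced by $z\in\mathbb C^M$. The state
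\begin{equation}
\hat\tau=\int\frac{\dd^{2M}z}{\pi^M}\,e^{-|z|^2}\,\hat\Psi_\delta(z)
\end{equation}
is separable. Indeed, this random displacement is the same channel as heterodyning Alice's modes and preparing the coherent states found.

Let $\hat\sigma$ be the normalized state obtained by restricting the integral to $|z|^2\le y$. Then
\begin{equation}
\hat\sigma\le\frac{\hat\tau}{\Gamma_M(y)},\qquad \Gamma_M(y)=\Pr(|z|^2\le y)=e^{-y}\sum_{j\ge M}\frac{y^j}{j!}.
\end{equation}
A winning probability is the expectation of a positive operator, and on $\hat\tau$ it is at most $w_{\rm cl}$. Hence $V(\hat\sigma)\le1/\Gamma_M(y)$. The noise of $\hat\sigma$ is the same in every pair, and equals
\begin{equation}
\bar s=\delta+\frac1M\,\E\big[|z|^2\,\big|\,|z|^2\le y\big]=\delta+\frac{\Gamma_{M+1}(y)}{\Gamma_M(y)} .
\end{equation}

Take first $y=Ms$. The conditional mean is strictly smaller than $y$, so $\bar s\le s$ for small enough $\delta$. Using $M!\le e\sqrt M(M/e)^M$, we find
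\begin{equation}
\Gamma_M(Ms)\ge e^{-Ms}\frac{(Ms)^M}{M!}\ge\frac{e^{-MI(s)}}{e\sqrt M},
\end{equation}
which proves~(\ref{ratio}). Tensor products of these states, over a fixed number of sub-bands, are dominated by separable states in the same way. Approximating $s(k)$ from below by step functions then shows that the rate~(\ref{rate}) cannot be raised.

Take next $y=M$. A Poisson variable of integer mean $M$ has median $M$, so $\Gamma_M(M)\ge1/2$. Moreover,
\begin{equation}
\frac{\Gamma_{M+1}(M)}{\Gamma_M(M)}\le1-\frac{e^{-M}M^M}{M!}\le1-\frac1{e\sqrt M}.
\end{equation}
For small $\delta$, this proves~(\ref{two}).

\subsection{The difference}

{\it Upper bound.} Mix the vacuum, with weight $q<s$, and $\hat\Psi_\delta$, with weight $1-q$. For small $\delta$, this state has $\bar s\le s$. In every game it obeys $w_\sigma\le q\,w_{\rm cl}+1-q$. Hence $g\le1-q$, and letting $q\to s$ gives $g_M(s)\le1-s$ for every $M$.

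{\it Lower bound.} Fix $s'$ with $s<s'<1$, and put $1+\lambda=1/s'$. Choose a block size $m$, independent of $M$, such that
\begin{equation}
e^{mI(s')}\ge36\Lambda_m^2,\qquad \Lambda_m=m\ln(16m/s').
\label{block}
\end{equation}
Divide the pairs into $n=\lfloor M/m\rfloor$ blocks and ignore the remainder. Let $D$ be the dimension that Appendix~\ref{app:proof} assigns to one block, and let $p=e^2/D$. The referee plays $n$ independent Khot--Vishnoi rounds in parallel. The parties win the whole game if the number $J$ of rounds won exceeds $2np$.

For classical players we use a standard form of the Chernoff argument~\cite{IK}. Expanding $2^J$ over subsets of rounds, and using the bound $p^j$ of Appendix~\ref{app:criteria}, gives $\E\,2^J\le(1+p)^n$. Therefore
\begin{equation}
w_{\rm cl}\le2^{-2np}e^{np}\le e^{-np/3}.
\label{wcl}
\end{equation}

The quantum players use one block for each round, with independent shared randomness. By~(\ref{effect}) and~(\ref{lemma}), winning round $j$ is described by a function $f_j(\hat\beta)\in[0,1]$ of the variables of block $j$. If $R_j$ is the total noise of that block, then
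\begin{equation}
f_j\ge\frac{p}{9\Lambda_m^2}\,(1+\lambda)^m\,e^{-\lambda R_j}.
\end{equation}
The operator describing any pattern of wins and losses is a product of factors $f_j$ and $1-f_j$, all of which are functions of the commuting $\hat\beta_k$. The law of $J$ can therefore be computed classically. One first draws an image $\beta$ from the state, and then declares the rounds won independently with probabilities $f_j(\beta)$. This holds however the blocks are correlated in $\hat\sigma$.

Let $R'=\sum_jR_j$, and suppose that the image has $R'\le s'nm$. Convexity of the exponential and~(\ref{block}) give
\begin{equation}
\sum_jf_j\ge\frac{np}{9\Lambda_m^2}\,(1+\lambda)^me^{-\lambda R'/n}\ge\frac{np}{9\Lambda_m^2}\,e^{mI(s')}\ge4np .
\end{equation}
For such an image, $\E\,2^{-J}=\prod_j(1-f_j/2)\le e^{-2np}$. It follows that $\Pr(J\le2np)\le2^{2np}e^{-2np}\le e^{-np/3}$. Since $\langle R'\rangle\le Ms$, Markov's inequality yields
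\begin{equation}
w_\sigma\ge\Pr(R'\le s'nm)\,\big(1-e^{-np/3}\big)\ge\Big(1-\frac{Ms}{s'nm}\Big)\big(1-e^{-np/3}\big).
\end{equation}
Together with~(\ref{wcl}), this gives $\liminf_Mg_M(s)\ge1-s/s'$. Letting $s'\to1$ proves~(\ref{gap}).

Suppose finally that the correlations in this game contain a local component of weight $q$. Then $w_\sigma\le q\,w_{\rm cl}+1-q$, so $q\le s/s'+o(1)$. The mixture used for the upper bound has a local component of weight arbitrarily close to $s$. This justifies the interpretation given after~(\ref{gap}).

\end{document}
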